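\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}\newcommand{\D}{\mathcal{D}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}\newcommand{\CY}{\mathcal{Y}}\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CF}{\mathcal{F}}\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\At}{At}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title{Fano visitors in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

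\begin{document}
\maketitle

\section{Introduction}

A smooth projective variety $Y$ is called a \emph{Fano visitor} if its derived category $\D^b(Y)$ embeds fully faithfully into $\D^b(X)$ for a smooth Fano variety $X$, which is then called a \emph{Fano host} of $Y$, see \cite{KKLL}. An early example is due to Kuznetsov \cite{K1}, who showed that a $V_{12}$ threefold is a host of a curve of genus~$7$. In 2011 Bondal asked whether every smooth projective variety is a Fano visitor. The answer is known to be positive for complete intersections \cite{KKLL}, for curves \cite{KL,N,FK}, for general Enriques surfaces \cite{K3}, and for many $K3$ surfaces \cite{Ar}. To our knowledge, no obstruction has been found so far.

The constructions used for complete intersections and for curves work in families, so it is natural to pose the question over a base scheme $B$. The main result of this paper is that \emph{Bondal's question has a negative answer over every singular base}. More precisely, every singular quasi-projective complex scheme carries a smooth projective family which has no Fano host, and not even a weak Fano host. The family acquires none after a faithfully flat base change (theorem~\ref{main}). No restriction is placed on the dimension of the host, on the kernel of the embedding, or on the orthogonal complement.

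The proof rests on a general lifting theorem: if a host lifts along a small extension of Artin rings, then so does the visitor, with a mild restriction in characteristic~$2$ (theorem~\ref{lift}). Indeed, the kernel of the embedding is a complex on the product of the two varieties, and this forces the obstruction class of the product to annihilate its Atiyah class. If the obstruction of the host vanishes, full faithfulness turns this into the vanishing of the obstruction of the visitor in Hochschild cohomology, where we show that no information is lost. Complex Fano varieties always lift. On the other hand, a singularity of $B$ is detected by a relation $\sum x_ig_i=0$ which does not lift, and we build a family whose obstruction class is this very relation.

As an application we consider surfaces with ample canonical class. We show that they give counterexamples \'etale locally over any singular base. We also show that their moduli stack has a nonempty open part over which a Fano host does not exist even locally (theorem~\ref{surf}). Thus no construction which works in families can solve Bondal's problem, even for the general surface of each component of the moduli stack. In positive characteristic the obstruction appears already over a field: \emph{over any algebraically closed field of characteristic $p>0$ there is a surface which has no Frobenius split host}, smooth or singular (theorem~\ref{charp}). This rules out all globally $F$-regular varieties, the usual characteristic $p$ counterpart of log Fano varieties.

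We do not settle the original question, where $B=\Spec\C$. Remark~\ref{dual} shows that a family without a Fano host may have a Fano visitor as its only closed fibre.

Several of the ideas come from earlier work. Toda \cite{To} compared deformations across Fourier--Mukai equivalences, and Huybrechts and Thomas \cite{HT} expressed obstructions through Atiyah and Kodaira--Spencer classes. Kuznetsov \cite{K2} studied the restriction of Hochschild cohomology to an admissible subcategory, and deformations of such subcategories are treated in \cite{BFR,BOR}. Theorem~\ref{lift} is an obstruction-theoretic companion of these results. Our families are modelled on the obstructed product of a torus and $\PP^1$ found by Kodaira and Spencer \cite{KS}, and the surfaces are supplied by Vakil's theorem \cite{V}.

Section 2 contains the definitions and the deformation theory we use. The families are constructed in section 3, and two obstruction computations are made in section 4. Section 5 proves the lifting theorem and the main result. Surfaces are discussed in section 6.

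\section{Preliminaries}

Functors between derived categories, as well as tensor products of complexes, are derived throughout.

Let $\CY\to B$ be a smooth projective morphism. A \emph{host} of $\CY$ over $B$ is a flat projective morphism $\CX\to B$ together with a perfect complex $\CE$ on $\CY\times_B\CX$, such that for every geometric point $b$ of $B$ the kernel functor
$$
\Phi_{\CE_b}:\D^b(\CY_b)\to\D^b(\CX_b)
$$
is fully faithful. We call it a \emph{Fano host} (resp.\ a \emph{weak Fano host}) if $\CX\to B$ is smooth and its geometric fibres have ample (resp.\ nef and big) anticanonical class. Hosts pull back under arbitrary base change. Over an algebraically closed field, every fully faithful exact functor between the derived categories of smooth projective varieties has a kernel \cite{O}, so we recover the usual notion.

A \emph{small extension} is a surjection $A'\to A$ of local Artin rings whose kernel $I$ has length one. We assume that the residue field $k$ is algebraically closed, and fix an isomorphism $I\cong k$. The rings need not be $k$-algebras. A \emph{lifting} of a flat $A$-scheme $\CZ$ is a flat $A'$-scheme whose reduction to $A$ is identified with $\CZ$.

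Let $Z$ be the closed fibre of $\CZ$. The extension $A'$ corresponds to a morphism $\eta:\LL_{A/\ZZ}\to I[1]$. Consider the transitivity triangle of cotangent complexes
\begin{equation}\label{tr}
\LL_{A/\ZZ}\otimes_A\CO_\CZ\to\LL_{\CZ/\ZZ}\to\LL_{\CZ/A}
\stackrel{\kappa}{\longrightarrow}\LL_{A/\ZZ}\otimes_A\CO_\CZ[1].
\end{equation}
By flatness $I\otimes_A\CO_\CZ=\CO_Z$, so composing $\kappa$ with $\eta$ gives a class
$$
o(\CZ)\in\Ext^2_\CZ(\LL_{\CZ/A},\CO_Z)=\Ext^2_Z(\LL_{Z/k},\CO_Z).
$$
It vanishes if and only if $\CZ$ has a lifting \cite[III.2.1.3]{Il}. For smooth $\CZ$ it lies in $H^2(Z,T_Z)$.

A perfect complex $F$ on a scheme $Z$ over $S$ has an Atiyah class $\At_{Z/S}(F):F\to F\otimes\LL_{Z/S}[1]$. It is compatible with pullbacks and with changes of $S$, see \cite[IV.2.3]{Il}.

\begin{lemma}\label{atiyah}
Let $\CF$ be a perfect complex on a flat $A$-scheme $\CZ$, and let $F$ be its restriction to $Z$. Then
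$$
(\mathrm{id}_F\otimes o(\CZ))\circ\At_{Z/k}(F)=0\quad\text{in }\Ext^3_Z(F,F).
$$
\end{lemma}
\begin{proof}
The class $\At_{\CZ/A}(\CF)$ is the image of $\At_{\CZ/\ZZ}(\CF)$ under the second arrow of \eqref{tr}. Hence its composition with $\mathrm{id}\otimes\kappa$ is zero, and so is its composition with $\mathrm{id}\otimes o(\CZ)$. The latter is a morphism $\CF\to\CF\otimes\CO_Z[3]$. Since the Atiyah class commutes with base change, it corresponds by adjunction to the morphism in the statement.
\end{proof}

The only property of Fano varieties that we need is the following.

\begin{theorem}[\cite{Sa}]\label{unobs}
Let $A'\to A$ be a small extension of $\C$-algebras with residue field $\C$. Let $\CX$ be a smooth projective $A$-scheme whose closed fibre $X$ has nef and big anticanonical class. Then $\CX$ lifts to $A'$.
\end{theorem}

For a Fano variety of dimension $d$ this is classical, because $H^2(X,T_X)=H^2(X,\Omega_X^{d-1}\otimes\omega_X^{-1})=0$ by the Akizuki--Nakano theorem.

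Now let $(R,\fm)$ be the local ring of a closed point on a scheme of finite type over $\C$. Write its completion as $P/J$, where $(P,\fn)$ is a power series ring and $J\subset\fn^2$. By a \emph{relation} in $R$ we mean a pair of tuples $x=(x_1,\dots,x_n)$, $g=(g_1,\dots,g_n)$ of elements of $\fm$ with $\sum x_ig_i=0$. For any lifts $\tilde x_i,\tilde g_i\in\fn$, the element $\sum\tilde x_i\tilde g_i$ lies in $J$, and its class
$$
[x,g]\in J/\fn J
$$
does not depend on the lifts. We call the relation \emph{essential} if $[x,g]\ne0$.

\begin{lemma}\label{rel}
$(i)$ If $R$ is not regular, then it has an essential relation.

\noindent$(ii)$ A flat local homomorphism $R\to R_1$ of such rings takes essential relations to essential relations.

\noindent$(iii)$ Let $(x,g)$ be essential. Then there are an Artin quotient $A$ of $R$ and a small extension of $\C$-algebras $A'\to A$ such that $\sum x_i'g_i'\ne0$ for all lifts $x'_i,g'_i\in A'$ of the images of $x_i,g_i$ in $A$.
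\end{lemma}
\begin{proof}
$(i)$ Since $J\ne0$, there is an element $f\in J\setminus\fn J$. As $f\in\fn^2$, we can write $f=\sum\tilde x_i\tilde g_i$ with all factors in $\fn$. Thus the class of $f$ is represented by a relation in the completion of $R$.

To obtain a relation in $R$ itself, let $x$ be a minimal system of generators of $\fm$, and let $H_1(R)$ be the first homology of its Koszul complex. The rule $g\mapsto[x,g]$ is an isomorphism $H_1(R)\cong J/\fn J$, see \cite[\S2.3]{BH}. Here the entries of a cycle $g$ lie in $\fm$ by minimality of $x$. So any cycle which is not a boundary gives an essential relation.

$(ii)$ Let $P_1/J_1$ be the minimal presentation of the completion of $R_1$. Lift the homomorphism of completions to a local homomorphism $P\to P_1$. The induced map $J/\fn J\to J_1/\fn_1J_1$ takes the class of a relation to the class of its image. Under the isomorphism in $(i)$ it is the natural map $H_1(R)\to H_1(R_1)$. By a theorem of Avramov \cite{Av}, this map is injective for every flat local homomorphism.

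$(iii)$ Put $f=\sum\tilde x_i\tilde g_i$. By the Artin--Rees lemma we have $J\cap\fn^{N+1}\subset\fn J$ for large $N$. Put $J_N=J+\fn^N$. Then $f\notin\fn J+\fn^{N+1}=\fn J_N$. Choose a hyperplane $J'/\fn J_N$ in $J_N/\fn J_N$ which does not contain the class of $f$, and set
$$
A=P/J_N,\qquad A'=P/J'.
$$
The kernel $I$ of $A'\to A$ is spanned by $f$ and is annihilated by the maximal ideal. Any two choices of lifts differ by elements of $I$. Hence $\sum x_i'g_i'=f\ne0$ for every choice.
\end{proof}

\section{The families}\label{fam}

Fix a quasi-projective scheme $B$ over $\C$ and a singular closed point $b\in B$. The scheme $B$ is not assumed to be reduced. By lemma~\ref{rel} there is an essential relation $(x,g)$ in $\CO_{B,b}$. We first spread it over $B$.

\begin{lemma}
There is a line bundle $M$ on $B$, trivialized near $b$, such that $x_i$ and $g_i$ extend to global sections of $M$ satisfying $\sum x_ig_i=0$ in $H^0(B,M^2)$.
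\end{lemma}
\begin{proof}
Choose an ample line bundle $L$ and a section $t$ of $L$ such that $B_t=\{t\ne0\}$ is an affine neighbourhood of $b$ on which the relation is defined and holds. For large $d$ the products $t^dx_i$ and $t^dg_i$ extend to sections of $L^d$. The sum of their products vanishes on $B_t$, so it is annihilated by a power of $t$. After increasing $d$ we can therefore take $M=L^d$, trivialized by $t^d$.
\end{proof}

Consider the vector bundle $W=\CO_B\oplus M^{\oplus n}\oplus M^2$ of rank $n+2$. Define endomorphisms $N_1$ and $N_2$ of $W$ whose only nonzero blocks are
$$
N_1=x:\CO_B\to M^{\oplus n},\qquad N_2=g:M^{\oplus n}\to M^2.
$$
The shape of the blocks gives $N_1^2=N_2^2=N_1N_2=0$, and the relation gives $N_2N_1=0$.

Let $C$ be a smooth projective curve of positive genus, and put $S=C\times C$. Pulling back a nonzero class in $H^1(C,\CO_C)$ along the two projections, we obtain classes $a_1,a_2\in H^1(S,\CO_S)$. By the K\"unneth formula
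\begin{equation}\label{cup}
a_2\cup a_1\ne0\quad\text{in }H^2(S,\CO_S).
\end{equation}
Represent $a_1$ and $a_2$ by \v Cech cocycles $a_{1,uv}$ and $a_{2,uv}$ on an affine covering $\{U_u\}$ of $S$. Since all products of $N_1$ and $N_2$ vanish, the automorphisms
\begin{equation}\label{glue}
\varphi_{uv}=1+a_{1,uv}N_1+a_{2,uv}N_2
\end{equation}
satisfy $\varphi_{uv}\varphi_{vw}=\varphi_{uw}$. Hence they glue the pullbacks of $W$ to the open sets $U_u\times B$ into a vector bundle $V$ on $S\times B$. We put
\begin{equation}\label{Y}
\CY=\PP_{S\times B}(V)\to B.
\end{equation}
This is a smooth projective morphism. Since $N_1$ and $N_2$ vanish at $b$, its fibre over $b$ is
$$
Y=C\times C\times\PP^{n+1}.
$$

\section{Cohomological computations}

\begin{proposition}\label{nolift}
Let $\CO_{B,b}\to A$ be a local homomorphism of $\C$-algebras, and let $A'\to A$ be a small extension of $\C$-algebras with residue field $\C$. Assume that $f=\sum x_i'g_i'$ is nonzero for some lifts $x'_i,g'_i\in A'$ of the images of $x_i,g_i$. Then the pullback $\CY_A$ of the family \eqref{Y} does not lift to $A'$.
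\end{proposition}
\begin{proof}
The element $f$ generates the kernel $I$. The scheme $\CY_A$ is glued from the schemes $U_u\times\PP^{n+1}_A$ by the matrices \eqref{glue}. Replacing $x_i,g_i$ by $x'_i,g'_i$, we obtain matrices $N_1'$, $N_2'$ and $\varphi'_{uv}$ over $A'$. They satisfy
$$
N_1'^2=N_2'^2=N'_1N'_2=0,\qquad N'_2N'_1=f\,e,
$$
where $e$ is the matrix unit taking the first basis vector to the last one. Since $\varphi'_{uw}\equiv1$ modulo the maximal ideal, which annihilates $f$, we get
$$
\varphi'_{uv}\varphi'_{vw}
=\varphi'_{uw}+a_{2,uv}a_{1,vw}\,f\,e
=\varphi'_{uw}\,(1+a_{2,uv}a_{1,vw}\,f\,e).
$$
The schemes $U_u\times\PP^{n+1}_{A'}$ are local liftings of $\CY_A$, and the $\varphi'_{uv}$ lift the gluing maps. So the obstruction to lifting $\CY_A$ is the class in $H^2(Y,T_Y)$ of the cocycle just computed. Up to sign, this class is
$$
(a_2\cup a_1)\otimes v_e\in H^2(S,\CO_S)\otimes H^0(\PP^{n+1},T_{\PP^{n+1}}),
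$$
where $v_e$ is the vector field defined by $e$. By the K\"unneth formula this space is a direct summand of $H^2(Y,T_Y)$. The matrix $e$ is not scalar, so $v_e\ne0$, and the obstruction is nonzero by \eqref{cup}.
\end{proof}

Now let $Y$ be any smooth projective variety over an algebraically closed field $k$, and let $\Delta:Y\to Y\times Y$ be the diagonal, with ideal $\mathcal I$. The sequence
$$
0\to\Delta_*\Omega_Y\to\CO_{Y\times Y}/\mathcal I^2\to\CO_\Delta\to0
$$
defines a morphism $\alpha:\CO_\Delta\to\Delta_*\Omega_Y[1]$. Regarding a class $\xi\in H^2(Y,T_Y)$ as a morphism $\Omega_Y\to\CO_Y[2]$, we put
$$
\iota(\xi)=\Delta_*(\xi)\circ\alpha\in\Ext^3_{Y\times Y}(\CO_\Delta,\CO_\Delta).
$$
In characteristic zero the following lemma is a part of the Hochschild--Kostant--Rosenberg theorem. We give a proof which covers the other cases.

\begin{lemma}\label{hkr}
If $\operatorname{char}k\ne2$ or $H^0(Y,\Lambda^2T_Y)=0$, then $\iota$ is injective.
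\end{lemma}
\begin{proof}
Consider the complex $K=p_{1*}R\CH om(\CO_\Delta,\CO_\Delta)$ on $Y$, where $p_1$ is the first projection. Composition defines a product $K\otimes K\to K$ with unit $\CO_Y\to K$. A local Koszul resolution of $\CO_\Delta$ shows that the cohomology sheaves of $K$ form the exterior algebra $\CH^i(K)=\Lambda^iT_Y$.

Since $\Delta_*\Omega_Y=\CO_\Delta\otimes p_1^*\Omega_Y$, the morphism $\alpha$ corresponds to a morphism $a:T_Y[-1]\to K$. It induces an isomorphism on $\CH^1$, and the map it induces on the third hypercohomology is $\iota$. Together with the unit it identifies $\CO_Y\oplus T_Y[-1]$ with $\tau_{\le1}K$. Thus it is enough to prove that the last arrow in the exact sequence
$$
H^2(Y,K)\to H^2(Y,\tau_{\ge2}K)\to H^3(Y,\tau_{\le1}K)\to H^3(Y,K)
$$
is injective. The second term equals $H^0(Y,\Lambda^2T_Y)$, so we are done if this space vanishes.

If $2$ is invertible, consider the composition
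$$
\Lambda^2T_Y[-2]\longrightarrow(T_Y\otimes T_Y)[-2]
\stackrel{a\otimes a}{\longrightarrow}K\otimes K\longrightarrow K,
$$
where the first arrow is $v\wedge w\mapsto\frac12(v\otimes w-w\otimes v)$. It induces an isomorphism on $\CH^2$. Therefore the first arrow of the exact sequence is surjective, and the last one is injective.
\end{proof}

\section{Derived categories}

\begin{theorem}\label{lift}
Let $A'\to A$ be a small extension with residue field $k$. Let $\CY$ be a smooth projective $A$-scheme with closed fibre $Y$, and let $(\CX,\CE)$ be a host of $\CY$ over $A$. Assume that $\operatorname{char}k\ne2$ or $H^0(Y,\Lambda^2T_Y)=0$. If $\CX$ lifts to $A'$, then $\CY$ lifts to $A'$.
\end{theorem}
\begin{proof}
Let $X$ be the closed fibre of $\CX$; it may be singular. Let $E$ be the restriction of $\CE$ to $Y\times X$, and let $p$ and $q$ be the projections of $Y\times X$ to $Y$ and $X$. We have to show that the class $\xi=o(\CY)\in H^2(Y,T_Y)$ is zero.

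The scheme $\CZ=\CY\times_A\CX$ is flat over $A$, and
$$
\LL_{Y\times X/k}=p^*\Omega_Y\oplus q^*\LL_{X/k}.
$$
The triangle \eqref{tr} is functorial with respect to the projections $\CZ\to\CY$ and $\CZ\to\CX$. Hence the two components of $o(\CZ)$ are $p^*\xi$ and $q^*o(\CX)$, and the second one is zero by assumption. The component of $\At_{Y\times X/k}(E)$ along $p^*\Omega_Y$ is the relative Atiyah class $\At_{Y\times X/X}(E)$. So lemma~\ref{atiyah}, applied to $\CE$, gives
\begin{equation}\label{van}
(\mathrm{id}_E\otimes p^*\xi)\circ\At_{Y\times X/X}(E)=0.
\end{equation}

Consider the convolution functor
$$
\Psi:\D^b(Y\times Y)\to\D^b(Y\times X),\qquad
\Psi(G)=p_{13*}(p_{12}^*G\otimes p_{23}^*E),
$$
where $p_{ij}$ are the projections from $Y\times Y\times X$. It takes $G_1\boxtimes G_2$ to $G_1\boxtimes\Phi_E(G_2)$. As $\Phi_E$ is fully faithful, the K\"unneth formula shows that $\Psi$ induces isomorphisms on all $\Ext$ groups between such objects. They generate $\D^b(Y\times Y)$ under shifts, cones and direct summands, so $\Psi$ is fully faithful.

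For a complex $G$ on $Y$ we have $\Psi(\Delta_*G)=E\otimes p^*G$, functorially in $G$. Moreover, $\Psi(\CO_{Y\times Y}/\mathcal I^2)$ is the complex of first order principal parts of $E$ relative to $X$. Therefore $\Psi$ takes the sequence defining $\alpha$ to the triangle defining the relative Atiyah class. In other words, up to sign,
$$
\Psi(\alpha)=\At_{Y\times X/X}(E).
$$
It follows that $\Psi(\iota(\xi))$ is, up to sign, the left side of \eqref{van}, hence zero. Since $\Psi$ is faithful we have $\iota(\xi)=0$, and lemma~\ref{hkr} gives $\xi=0$.
\end{proof}

\begin{corollary}\label{fano}
Let $A'\to A$ be a small extension of $\C$-algebras with residue field $\C$. Every smooth projective $A$-scheme which has a weak Fano host over $A$ lifts to $A'$.
\end{corollary}
\begin{proof}
The host lifts by theorem~\ref{unobs}, so theorem~\ref{lift} applies.
\end{proof}

\begin{theorem}\label{main}
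Let $B$ be a quasi-projective scheme over $\C$, and let $b\in B$ be a singular closed point. There is a smooth projective family $\CY\to B$ with the following property. For every flat morphism of finite type $B_1\to B$ whose image contains $b$, the family $\CY\times_BB_1$ has no weak Fano host over $B_1$. In particular, $\CY$ has no Fano host over $B$.
\end{theorem}
\begin{proof}
Take the family \eqref{Y}, and choose a closed point $b_1\in B_1$ over $b$. By lemma~\ref{rel}$(ii)$ the relation $(x,g)$ remains essential in $\CO_{B_1,b_1}$. Let $A$ be the Artin quotient of this ring, and $A'\to A$ the small extension, provided by lemma~\ref{rel}$(iii)$. By proposition~\ref{nolift} the scheme $\CY_A$ does not lift to $A'$. A weak Fano host over $B_1$ would restrict to a weak Fano host of $\CY_A$, which contradicts corollary~\ref{fano}.
\end{proof}

\begin{remark}\label{dual}
Take $B=\Spec\C[\varepsilon]/(\varepsilon^2)$, $n=1$ and $x_1=g_1=\varepsilon$. Let $C$ be the genus~$7$ curve associated with a $V_{12}$ threefold $X$. By \cite{K1} and the K\"unneth formula, $Y=C\times C\times\PP^2$ has the Fano host $X\times X\times\PP^2$. Nevertheless, the first order deformation $\CY$ of $Y$ is not carried by a deformation of this host, or of any other Fano host of $Y$.
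\end{remark}

\section{Application: surfaces of general type}

A family of curves of genus at least~$4$ over a complex base has a Fano host \'etale locally. Indeed, once a section is chosen, one can take the relative moduli space of stable rank~$2$ bundles with fixed determinant of degree~$1$; its universal bundle gives a fully faithful functor on each fibre by \cite{N}. We now show that this fails for surfaces.

Let $\CM$ be the moduli stack over $\ZZ$ of smooth projective surfaces with ample canonical class. We use the following form of Vakil's ``Murphy's law''.

\begin{theorem}[{\cite[Theorem 1.1]{V}}]\label{vakil}
Let $Q$ be a scheme of finite type over $\ZZ$, and let $q$ be a point of $Q$. There are a scheme $D$ of finite type over $\ZZ$ and smooth morphisms $D\to\CM$ and $D\to Q$, such that $q$ lies in the image of the latter.
\end{theorem}

\begin{lemma}\label{versal}
Let $B$ and $D$ be schemes of finite type over $\C$, let $D\to\CM_\C$ be a smooth morphism, and let $h:B\to D$ be any morphism. Let $b\in B$ be a closed point. Assume that some relation in $\CO_{D,h(b)}$ pulls back to an essential relation in $\CO_{B,b}$. Then the induced family of surfaces over $B$ has no weak Fano host.
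\end{lemma}
\begin{proof}
Let $(x,g)$ be the relation on $D$, and apply lemma~\ref{rel}$(iii)$ to its pullback. If there is a weak Fano host, then the family over $A$ lifts to $A'$ by corollary~\ref{fano}. The lifting again has ample canonical class, so it defines an $A'$-point of $\CM_\C$. Since $D\to\CM_\C$ is smooth, the morphism $\Spec A\to D$ extends to $\Spec A'$. Pulling back $x_i$ and $g_i$ along this extension, we obtain lifts with $\sum x_i'g_i'=0$. This contradicts the choice of $A'$.
\end{proof}

\begin{theorem}\label{surf}
$(i)$ Let $b$ be a singular closed point of a scheme $B$ of finite type over $\C$. Over some \'etale neighbourhood $(B_0,b_0)$ of $b$ there is a family of smooth surfaces with ample canonical class which has no weak Fano host. The same holds after any flat base change of finite type whose image contains $b_0$.

\noindent$(ii)$ Let $B$ be a scheme of finite type over $\C$, and let $B\to\CM_\C$ be a flat morphism. If the induced family has a weak Fano host, then $\CM_\C$ is smooth along the image of $B$.

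\noindent$(iii)$ There is a nonempty open substack $\mathcal U\subset\CM_\C$ such that the universal family has no weak Fano host over any nonempty scheme of finite type which is flat over $\mathcal U$.
\end{theorem}
\begin{proof}
$(i)$ Choose an essential relation $(x,g)$ at $b$. After shrinking $B$, it defines a morphism from $B$ to the quadric
$$
Q=\Big\{\sum_{i=1}^n u_iv_i=0\Big\}\subset\mathbb A^{2n}_\ZZ,
$$
which takes $b$ to the origin. Apply theorem~\ref{vakil} to $Q$ and the origin of its generic fibre over $\ZZ$, and extend scalars to $\C$. The morphism $B\times_{Q_\C}D_\C\to B$ is smooth and its image contains $b$. So it has a section over an \'etale neighbourhood $(B_0,b_0)$ of $b$.

The resulting morphism $h:B_0\to D_\C$ pulls the relation $(u,v)$ back to $(x,g)$. By lemma~\ref{rel}$(ii)$ this relation is essential on $B_0$, and it stays essential after a flat base change. It remains to apply lemma~\ref{versal}.

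$(ii)$ Suppose that a closed point $b\in B$ maps to a singular point of $\CM_\C$. Choose a smooth chart $D\to\CM_\C$ covering this point, with $D$ a scheme of finite type. Then $B_1=B\times_{\CM_\C}D$ is flat over $D$. It has a closed point $b_1$ over $b$, and the image of $b_1$ in $D$ is singular. By lemma~\ref{rel}$(i)$ and $(ii)$, some relation on $D$ pulls back to an essential relation at $b_1$. By lemma~\ref{versal} there is no weak Fano host over $B_1$, hence none over $B$.

$(iii)$ Apply theorem~\ref{vakil} to $Q=\Spec\ZZ[t]/(t^2)$ and its generic point. The scheme $D_\C$ is nonempty and smooth over $\C[t]/(t^2)$, so it is nowhere reduced. Its image $\mathcal U\subset\CM_\C$ is open and has no smooth points, and $(ii)$ applies.
\end{proof}

Finally, in positive characteristic even a field has a nontrivial small extension, namely its ring $W_2(k)$ of Witt vectors of length two. Recall that a scheme $X$ of characteristic $p$ is \emph{Frobenius split} if $\CO_X\to F_*\CO_X$ splits as a map of $\CO_X$-modules. Globally $F$-regular varieties are Frobenius split, and the reduction of a complex log Fano variety modulo any sufficiently large prime is globally $F$-regular \cite{SS}.

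\begin{theorem}\label{charp}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a smooth projective surface $Y$ over $k$ with ample canonical class such that no host of $Y$ lifts to $W_2(k)$. In particular, $Y$ has no Frobenius split host, and every smooth host $X$ of $Y$ has $H^2(X,T_X)\ne0$.
\end{theorem}
\begin{proof}
Apply theorem~\ref{vakil} to $Q=\Spec\mathbb F_p$, and let $Y$ be the surface given by a $k$-point of $D$. If $Y$ lifted to $W_2(k)$, then by smoothness of $D\to\CM$ this point would extend to a morphism $\Spec W_2(k)\to D$. This is impossible, because $p$ is zero on $D$ and nonzero in $W_2(k)$.

Further, $H^0(Y,\Lambda^2T_Y)=H^0(Y,\omega_Y^{-1})=0$ since $\omega_Y$ is ample. Thus theorem~\ref{lift} applies to the small extension $W_2(k)\to k$ for every $p$, and shows that no host of $Y$ lifts.

Every Frobenius split scheme over $k$ has a flat lifting to $W_2(k)$, see \cite{Z,AWZ}. So does every smooth $X$ with $H^2(X,T_X)=0$. This gives the last two assertions.
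\end{proof}

\begin{thebibliography}{KKLL}

\bibitem[AWZ]{AWZ} P.~Achinger, J.~Witaszek, M.~Zdanowicz, \emph{Global Frobenius liftability I}, arXiv:1708.03777.

\bibitem[Ar]{Ar} A.~Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

\bibitem[Av]{Av} L.~Avramov, \emph{Homology of local flat extensions and complete intersection defects}, Math. Ann. 228 (1977), 27--37.

\bibitem[BFR]{BFR} P.~Belmans, L.~Fu, T.~Raedschelders, \emph{Hilbert squares: derived categories and deformations}, Selecta Math. 25 (2019).

\bibitem[BOR]{BOR} P.~Belmans, S.~Okawa, A.~Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.

\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[FK]{FK} A.~Fonarev, A.~Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. London Math. Soc. 97 (2018), 24--46.

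\bibitem[HT]{HT} D.~Huybrechts, R.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010), 545--569.

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[KKLL]{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee, K.-S.~Lee, \emph{All complete intersection varieties are Fano visitors}, arXiv:1503.00125.

\bibitem[KL]{KL} Y.-H.~Kiem, K.-S.~Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.

\bibitem[KS]{KS} K.~Kodaira, D.~Spencer, \emph{On deformations of complex analytic structures II}, Ann. of Math. 67 (1958), 403--466.

\bibitem[K1]{K1} A.~Kuznetsov, \emph{Derived category of $V_{12}$ Fano threefolds}, arXiv preprint, October 2003.

\bibitem[K2]{K2} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

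\bibitem[K3]{K3} A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces into derived categories of Fano varieties}, arXiv:1802.03762.

\bibitem[N]{N} M.~S.~Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. 122 (2017), 53--58.

\bibitem[O]{O} D.~Orlov, \emph{Equivalences of derived categories and $K3$ surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem[Sa]{Sa} T.~Sano, \emph{Unobstructedness of deformations of weak Fano manifolds}, Math. Ann. 360 (2014), 157--166.

\bibitem[SS]{SS} K.~Schwede, K.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010), 863--894.

\bibitem[To]{To} Y.~Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009), 197--224.

\bibitem[V]{V} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

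\bibitem[Z]{Z} M.~Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, arXiv:1603.05104.

\end{thebibliography}
\end{document}
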